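\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\begin{document}

\title{\bf Sharp existence and uniqueness of decreasing blow-up self-similar solutions for the supercritical quasilinear reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the equation
$$
u_t=\Delta u^m+u^p, \qquad m>1,\quad N\geq3,\quad p>m(N+2)/(N-2),
$$
has a backward self-similar solution with a decreasing profile \emph{if and only if} $N<N_*(m,p)$, for an explicit critical dimension $N_*$. This corrects a theorem of Iagar and S\'anchez, which asserts existence for all exponents. We also find the \emph{exact range of uniqueness}. In particular, at and above the Lepin exponent there is exactly one decreasing profile if $N<N_*$, and none otherwise. Finally, we give lower bounds for the numbers of monotone and non-monotone profiles, construct a non-monotone profile in every large dimension, and exhibit exponents for which no non-constant radial profile exists.
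\end{abstract}

\noindent {\bf Mathematics Subject Classification 2020:} 35B33, 35B44, 35B53, 35C06, 35K57.

\smallskip

\noindent {\bf Keywords and phrases:} porous medium equation with source, self-similar blow-up, critical dimension, uniqueness, Lepin exponent.

\section{Introduction}

Non-negative solutions to the equation
\begin{equation}\label{eq1}
u_t=\Delta u^m+u^p, \qquad x\in\real^N,\quad p>m>1,
\end{equation}
may become unbounded in finite time, see the monograph \cite{S4}. How they do so depends on the position of $p$ with respect to three critical exponents. For $N\geq3$, the first one is the \emph{Sobolev exponent} $p_s=m(N+2)/(N-2)$. The other two are the \emph{Joseph-Lundgren exponent} and the \emph{Lepin exponent} \cite{Le90,GV97},
\begin{gather*}
p_{JL}=m\left(1+\frac{4}{N-4-2\sqrt{N-1}}\right),\\
p_L=1+\frac{3m+\sqrt{(m-1)^2(N-10)^2+2(m-1)(5m-4)(N-10)+9m^2}}{N-10},
\end{gather*}
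both taken to be $+\infty$ if $N\leq10$. This paper deals with the range $p>p_s$.

\medskip

\noindent\textbf{Backward self-similar solutions.} The function
$$
u(x,t)=(T-t)^{-\alpha}f(\xi),\quad \xi=|x|(T-t)^{-\beta},\qquad \alpha=\frac1{p-1},\quad \beta=\frac{p-m}{2(p-1)},
$$
solves Eq. \eqref{eq1} when
\begin{equation}\label{ODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'-\beta\xi f'-\alpha f+f^p=0.
\end{equation}
Two explicit solutions to \eqref{ODE} are the constant $k_*=\alpha^{\alpha}$ and the singular steady state
$$
U_s(\xi)=c_s\xi^{-2/(p-m)},\qquad c_s^{p-m}=\frac{2m[p(N-2)-mN]}{(p-m)^2}.
$$
We call \emph{profile} a non-constant continuous function on $[0,\infty)$ which is a positive solution to \eqref{ODE} on some interval $(\xi_0,\infty)$ and is of one of two types:
\begin{itemize}
\item regular: $\xi_0=0$, $f(0)>0$ and $f'(0)=0$;
\item with a dead core: $\xi_0\geq0$, $f=0$ on $[0,\xi_0]$ and $(f^m)'(\xi_0+)=0$.
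\end{itemize}
Nothing is assumed at infinity, but we shall see that every profile satisfies
\begin{equation}\label{decay}
f(\xi)\sim C\xi^{-2/(p-m)}\quad\text{as }\xi\to\infty,\qquad C>0.
\end{equation}

For $m=1$, Lepin \cite{Le88,Le90} found infinitely many profiles if $p_s<p<p_{JL}$ and at least one if $p_{JL}\leq p<p_L$; see \cite{NS19,PQ20} for further multiplicity results. Mizoguchi \cite{Mi09} showed that there are none if $p>p_L$. For $m>1$, a decreasing profile exists if $p\leq p_s$ \cite{S4,GV97}. Galaktionov and V\'azquez \cite{GV97} extended Lepin's construction to $m>1$, and the optimality of $p_L$ was raised in \cite{GV02}. Iagar, S\'anchez and Sarri\'on-Pedralva \cite{ISS26} recently observed that, above $p_{JL}$, this extension needs $m\leq1+1/\sqrt{N-1}$. Non-monotone profiles are governed by the number
$$
a=\frac{p-1}{p-m}>1.
$$
For $N=1$ there are at least $\lceil a\rceil-1$ profiles \cite{AKM83,S4}. For $N\geq2$ and $p<p_s$, multiple profiles and dead cores are studied numerically in \cite{DDV13} and analytically in \cite{IS24b}.

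The closest work to ours is that of Iagar and S\'anchez \cite{IS24}. Part (a) of its Theorem 1.1 states that a decreasing profile with $C>c_s$ exists for all $N\geq3$ and $p>m$. Part (b) states that there are at least $K$ profiles if $p<(Km-1)/(K-1)$, that is, if $a>K$. We show that part (a) fails in high dimensions, and we replace it by necessary and sufficient conditions for existence and for uniqueness.

\medskip

\noindent\textbf{Main results.} Throughout the paper we put
$$
b=2\beta=\frac1a,\qquad \delta=1-b,\qquad k=m\alpha=\alpha+\delta,\qquad n=(N-2)\beta,\qquad d=n-k,
$$
so that $p>p_s$ means $n>2k$. In this range the polynomial
\begin{equation}\label{Q}
Q(s)=s^2-(n-2k)s+bd
\end{equation}
has real roots exactly when $p\geq p_{JL}$. We then denote them by $\Lambda\leq\Lambda_+$, and we set $\Lambda=\infty$ if $p<p_{JL}$. The critical dimension is
\begin{equation}\label{Nstar}
N_*(m,p)=\begin{cases}6+\dfrac{2p}{m-1}+\dfrac{2(3m-1)}{p-m},&\text{if }p(p-m)\geq(m-1)^2,\\[3mm]
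2+\dfrac{4p}{p-m}+4\sqrt{\dfrac{p}{p-m}},&\text{otherwise.}\end{cases}
\end{equation}
We say that a decreasing profile has \emph{order} $i$ if $\xi^{2/(p-m)}f(\xi)$ has exactly $i-1$ critical points in $(0,\infty)$. Order one means that $u_t>0$.

\begin{theorem}\label{th.1}
Let $N\geq3$, $m>1$ and $p>p_s$.

\smallskip
(a) A decreasing profile exists if and only if $\Lambda>1$, or equivalently $N<N_*(m,p)$.

\smallskip
(b) For every integer $i$ with $1\leq i<\Lambda$ there is a decreasing profile of order $i$. It satisfies \eqref{decay} with $C>c_s$ if $i$ is odd, and with $C<c_s$ if $i$ is even.

\smallskip
(c) There is at most one decreasing profile of order one. There is exactly one decreasing profile, of any order, if and only if $1<\Lambda\leq2$.

\smallskip
(d) Assume that $p\geq p_L$, or that $p\geq p_{JL}$ and $m\geq1+1/\sqrt{N-1}$. Then the number of decreasing profiles is one if $N<N_*(m,p)$ and zero otherwise.
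\end{theorem}

Hence, if $m\geq1+1/\sqrt{10}$, the number of decreasing profiles is determined for all $N\geq3$ and all $p>p_s$: it is infinite below $p_{JL}$, and it is given by (d) from $p_{JL}$ on. Our second result concerns the remaining profiles.

\begin{theorem}\label{th.2}
Let $N\geq3$, $m>1$ and $p>p_s$.

\smallskip
(a) For every integer $j$ with $2\leq j<a$ there is a non-monotone profile taking the value $k_*$ exactly $j$ times. It is regular if $j$ is odd.

\smallskip
(b) For any fixed $p>m$ and all sufficiently large $N$, there is a non-monotone profile taking the value $k_*$ exactly twice.

\smallskip
(c) Every profile is decreasing if
\begin{equation}\label{window}
p\leq m+1\qquad\text{and}\qquad \delta^2(n+2)^2+4\delta(n+1)\leq2b^2n.
\end{equation}
\end{theorem}

For example, if $m=2$ and $p=4$, there is no decreasing profile for $N\geq19$. If $m=6/5$ and $p=11/5$, then $N_*=33.2$ and \eqref{window} holds for $7\leq N\leq51$. For these exponents, profiles exist for $7\leq N\leq33$, \emph{there is no profile at all for $34\leq N\leq51$}, and profiles exist again for large $N$.

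Let us locate the discrepancy with \cite{IS24}. Its proof takes from \cite{Le90} the fact that, for $p\geq p_L$, the solution of the linearization around $U_s$ with a non-zero limit at infinity has two zeros. In our variables this linearization is $\ddot h+(n-2k-e^\eta)\dot h+bd\,h=0$. For $m=1$ one always has $\Lambda>1$, but this is no longer true for $m>1$. When $\Lambda=1$, for instance, the solution in question is $1-bd\,e^{-\eta}$, which has a single zero. The experiment illustrating part (a) in \cite{IS24} has $m=2$, $p=10$ and $N=20<N_*=27.25$, in agreement with Theorem \ref{th.1}.

If $a>K$, our theorems give at least $K+\lceil\Lambda\rceil-2$ profiles, some of which may have a dead core. This equals the number $K$ stated in \cite{IS24} if $1<\Lambda\leq2$ and exceeds it if $\Lambda>2$. If $\Lambda\leq1$ we obtain $K-1$ profiles; the induction in \cite{IS24} starts from a decreasing profile and does not apply there. We do not determine the exact number of non-monotone profiles in general, nor that of decreasing ones when $2<\Lambda<\infty$.

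We work with a rescaled form of the dynamical system of \cite{IS24}. The existence proofs count zeros of the linearizations around $k_*$ and $U_s$, an idea coming from \cite{AKM83,S4,Le90,GV97}. Non-existence and uniqueness rest on the Riccati equation \eqref{ric} below. Section \ref{sec.syst} introduces the system, and the theorems are proved in Sections \ref{sec.one} and \ref{sec.two}.

\section{A dynamical system. Analysis of its trajectories}\label{sec.syst}

We assume from now on that $N\geq3$ and $p>p_s$. The variables
$$
X=\frac{\beta^2}{m}\xi^2f^{1-m},\qquad Y=-\frac{\beta\xi f'}{\alpha f},\qquad Z=\frac{\beta^2}{k}\xi^2f^{p-m},\qquad \eta=\frac{\ln\xi}{\beta}
$$
transform \eqref{ODE} into
\begin{equation}\label{syst}
\dot X=X(b+\delta Y),\qquad \dot Y=Z-XW-nY+kY^2,\qquad \dot Z=bZW,
\end{equation}
where $W=1-Y$. Note that $Z/X=(f/k_*)^{p-1}$ and that $X^bZ^\delta$ is a constant multiple of $\xi^2$. The solutions $k_*$ and $U_s$ become the lines $\{Y=0,Z=X\}$ and $\{Y=1,Z=d\}$. Below, a \emph{solution} is any other positive solution to \eqref{ODE}, continued to the right as far as possible.

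Differentiating the second equation and eliminating $Z$, we get
\begin{equation}\label{second}
\ddot Y=\big(X-n+b+(2k-b)Y\big)\dot Y-YW\Gamma,\qquad \Gamma=X+bkY-bn.
\end{equation}
This can be read as a linear homogeneous equation for either $Y$ or $W$, so the zeros of both are simple. Away from these zeros we define
$$
s=\frac{\dot Y}{YW}.
$$
Then \eqref{second} becomes
\begin{equation}\label{ric}
\dot s=X(s-1)+F(Y,s),
\end{equation}
where, with $P(s)=(s-b)(s+n)$,
\begin{equation}\label{F}
\begin{split}
F(Y,s)=YQ(s)-WP(s)&=Q(s)-W(2s-b)(s+k)\\&=-P(s)+Y(2s-b)(s+k).
\end{split}
\end{equation}
To compare $s$ with a constant $\sigma$, we use the function $E_\sigma=\dot Y-\sigma YW=(s-\sigma)YW$. It solves
\begin{equation}\label{E}
\dot E_\sigma=\gamma_\sigma E_\sigma+YWh_\sigma,\qquad h_\sigma=X(\sigma-1)+F(Y,\sigma),
\end{equation}
with $\gamma_\sigma=X-n+b+(2k-b)Y-\sigma(1-2Y)$. We also record that $\Lambda>b$. Indeed, real roots of $Q$ are positive and satisfy $1/\Lambda+1/\Lambda_+=(n-2k)/(bd)<1/b$.

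\subsection{Local analysis}

For $\xi_0\geq0$ and $A>0$, let $f(\cdot;\xi_0,A)$ solve \eqref{ODE} with $f(\xi_0)=A$, $f'(\xi_0)=0$, and write $f_A=f(\cdot;0,A)$. Setting $c_0=N\beta-\alpha=n+b-\alpha>0$, we can write \eqref{ODE} as
\begin{equation}\label{flux}
\big(\xi^{N-1}(f^m)'-\beta\xi^Nf\big)'=-\xi^{N-1}(c_0f+f^p).
\end{equation}
The usual contraction argument for the integrated form of \eqref{flux} gives local existence, uniqueness and continuous dependence on $(\xi_0,A)$, including at $\xi_0=0$. Critical points of a solution are non-degenerate; they are maxima if $f>k_*$ and minima if $f<k_*$. In particular, a decreasing profile is some $f_A$ with $A>k_*$, and $Y>0$ along it. For $A>k_*$, a Taylor expansion at $\xi=0$ gives
\begin{equation}\label{start}
(X,Y,Z)\to0,\qquad s\to b,\qquad \frac XY\to\frac{n+b}{(A/k_*)^{p-1}-1}\qquad\text{as }\eta\to-\infty.
\end{equation}

We use the following fact \cite[Section 13.9]{DLMF}: if $\nu>0$ and $c>0$, the Kummer function ${}_1F_1(-\nu;c;\cdot)$ has exactly $\lceil\nu\rceil$ positive zeros. Linearizing \eqref{ODE} at $k_*$, we find that
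\begin{equation}\label{kummer}
\frac{f_A(\xi)-k_*}{A-k_*}\to{}_1F_1\Big(-a;\frac N2;\frac{\beta\xi^2}{2mk_*^{m-1}}\Big)\quad\text{in }C^1_{\rm loc}[0,\infty)\text{ as }A\to k_*.
\end{equation}
So $f_A$ crosses $k_*$ at least $\lceil a\rceil$ times if $A\neq k_*$ is close to $k_*$.

\begin{lemma}[Large values of $A$]\label{lem.large}
(i) Given $\xi_1>0$, the function $f_A$ is positive and decreasing on $[0,\xi_1]$ for all large $A$.

(ii) If $i$ is an integer with $1\leq i<\Lambda$ and $A$ is large, then along $f_A$ the function $W$ has at least $i$ zeros before $Y$ has any.
\end{lemma}
\begin{proof}
(i) As $A\to\infty$, the function $A^{-1}f_A(A^{(m-p)/2}\,\cdot)$ converges to the radial solution of $\Delta U^m+U^p=0$ with $U(0)=1$. Up to a shift of $\eta$, the trajectory of $f_A$ therefore converges, on half-lines $(-\infty,\eta_1]$, to an orbit $l_\infty$ in the plane $\{X=0\}$. On $l_\infty$ we have $Y>0$, because $\dot Y=Z$ at $Y=0$. Moreover, $G=Z^{k/b}$ solves
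$$
\ddot G+(n-2k)\dot G+k(G^{p/m}-dG)=0.
$$
The energy of this damped oscillator starts from zero and decreases strictly. Hence $(Y,Z)\to(1,d)$ on $l_\infty$.

On any trajectory,
\begin{equation}\label{WZ}
\dot W=(X-n+k+kY)W-(Z-d),\qquad \dot Z=bZW.
\end{equation}
For $X=0$, the linearization at $(W,Z)=(0,d)$ has trace $2k-n<0$ and determinant $bd>0$. Thus some positive definite quadratic form in $(W,Z-d)$ decreases as long as it and $X$ are small. From a fixed small value, $X$ then reaches any given value in bounded time. It follows that, for large $A$, the trajectory of $f_A$ follows $l_\infty$ and then stays arbitrarily close to the line $\{Y=1,Z=d\}$ until $X$ reaches any prescribed value. This proves (i).

(ii) For $s_0<\Lambda$ we have $Q(s)\geq c(1+s^2)$ on $(-\infty,s_0]$, with $c>0$. By \eqref{ric} and \eqref{F}, on $l_\infty$ and for large $\eta$ we get $\dot s\geq c(1+s^2)/2$ whenever $s\leq s_0$. If $\Lambda=\infty$, this inequality holds for all $s$. Then $W$ has infinitely many zeros on $l_\infty$, and (ii) follows.

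Let $\Lambda<\infty$ and fix $i<\Lambda'<s_0<\Lambda$. On $l_\infty$, either $W$ has a zero or $s>s_0$ eventually. Shift $\eta$ on the trajectory of $f_A$ so that $X(0)=1$. If $X$ and $|W|$ are small, then $\dot s>0$ at $s=s_0$. Hence, for a fixed very negative $\eta_0$ and all large $A$,
\begin{equation}\label{alt}
\text{either $W$ has a zero in $(-\infty,\eta_0]$, or $s(\eta_0)>s_0$.}
\end{equation}
As $A\to\infty$, the coefficients of \eqref{second}, seen as an equation for $W$, converge locally uniformly to those of
\begin{equation}\label{lin}
\ddot W+(n-2k-e^\eta)\dot W+(bd-e^\eta)W=0.
\end{equation}
Put $\Lambda''=n-2k-\Lambda'>\Lambda'$, so that $\Lambda'\Lambda''=bd-Q(\Lambda')<bd$. With $bd$ replaced by $\Lambda'\Lambda''$, equation \eqref{lin} has the solution
$$
\omega=e^{-\Lambda'\eta}\,{}_1F_1(1-\Lambda';1+\Lambda''-\Lambda';e^\eta),
$$
which has at least $i$ zeros. We may assume that they lie to the right of $\eta_0$ and that $-\dot\omega/\omega<s_0$ at $\eta_0$. By Sturm's comparison theorem, a non-trivial solution to \eqref{lin} vanishes between any two zeros of $\omega$. If $-\dot W/W\geq s_0$ at $\eta_0$, it also vanishes between $\eta_0$ and the first zero of $\omega$. After normalization, the functions $W$ converge along subsequences to non-trivial solutions of \eqref{lin}. Since $-\dot W/W=sY$, both cases of \eqref{alt} give $i$ zeros for large $A$.
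\end{proof}

\subsection{Analysis at infinity}

By \eqref{flux}, a solution satisfies $(f^m)'\leq\beta\xi f+C$ to the right of any given point. So $f$, and then $(f^m)'$, stay bounded on bounded intervals. Consequently, a solution is either \emph{global}, or it \emph{vanishes}, meaning that it tends to zero at a finite $\xi$.

\begin{lemma}\label{lem.vanish}
There are constants $X_*>bn$ and $\xi_*>0$ with the following properties.

(i) A solution vanishes if and only if $Y\geq1$, $\dot Y\geq0$ and $\Gamma\geq0$ at some point. These inequalities are then strict at all later points.

(ii) If $0\leq Y<1$, $E_2\geq0$ and $X\geq X_*$ at some point, then $Y$ increases from that point on and the solution vanishes.

(iii) A solution with a local maximum at some $\xi\geq\xi_*$ has no later critical point and vanishes.

(iv) After a point where $Y>0$ and $X>bn$, the function $W$ has at most one zero as long as $Y>0$.
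\end{lemma}
\begin{proof}
(i) At such a point $\dot\Gamma>0$, and either $Y>1$ or $\dot Y>0$. So $Y>1$ and $\Gamma>0$ just after it. While these two inequalities hold, \eqref{second} gives $\dot Y>0$, and therefore they persist. If the solution were global, then $X\to\infty$ and eventually $\dot Y\geq kY^2$, which is impossible. Conversely, $Y$ is unbounded from above on a vanishing solution, because $\dot f=-\alpha Yf$. Hence $Y>n/k$ and $\dot Y>0$ at some point.

(ii) Choose $X_*$ such that $\gamma_2>0$ and $h_2>0$ for $X\geq X_*$ and $0\leq Y\leq1$. By \eqref{E}, $E_2$ is positive and increasing until $Y=1$. Since $\dot Y\geq E_2$, this value is reached, and (i) applies.

(iii) At the maximum, $Y=0$ and $\dot Y>0$. If $X\geq X_*$ there, we apply (ii). Otherwise, the value $Z_0$ of $Z$ there is as large as we wish, provided $\xi_*$ is large. During a unit time, and as long as $0\leq Y\leq n/k$, we have $X\leq C$ and $\dot Y\geq Z_0/C-C$. So $Y$ increases up to $n/k$, and (i) applies.

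(iv) Here $\Gamma>0$ as long as $Y>0$. After $Y$ crosses $1$ upwards, it increases by (i). After it crosses $1$ downwards, it decreases while positive, because \eqref{second} gives $\ddot Y<0$ at any critical point with $0<Y<1$.
\end{proof}

\begin{lemma}\label{lem.tail}
On a global solution, $X\to\infty$, $Y\to1$ and \eqref{decay} holds. Moreover, $C\neq c_s$, and for large $\eta$ the function $W$ has the sign of $C-c_s$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.vanish}(iii), $f$ is monotone on some interval $(\xi_1,\infty)$. Suppose that it increases to $L\leq\infty$. From \eqref{flux},
$$
\int_{\xi_1}^\xi r^{N-1}(c_0f+f^p)\,dr\leq C_1+\beta\xi^Nf(\xi).
$$
If $L=\infty$, then $H=\xi^{-N}\int_{\xi_1}^\xi r^{N-1}f^p\,dr$ tends to infinity and eventually satisfies $\xi H'\geq(H/2\beta)^p-NH$. So it blows up at a finite $\xi$, which is impossible. If $L<\infty$, the same integral inequality gives $L\leq k_*$. Then \eqref{ODE} shows that $f^m$ is convex for large $\xi$, again a contradiction.

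Thus $Y>0$ eventually and $X\to\infty$ exponentially. By Lemma \ref{lem.vanish}(i), $Y$ is bounded. The quotient $\varrho=Z/X$ satisfies $\dot\varrho=-Y\varrho$, so it decreases to a limit $\varrho_\infty$. Since $W$ is a bounded solution of $\dot W=X(W-\varrho+O(1/X))$, the value $W(\eta)$ is a weighted average of $\varrho+O(1/X)$ over $[\eta,\infty)$. Hence $W\to\varrho_\infty$ and $|W|\leq\varrho+O(1/X)$.

If $\varrho_\infty>0$, the limit of $Y$ must be zero. Then $\varrho>1$ and $\dot Y\geq(X-n)Y$, which is absurd. So $Y\to1$, $\varrho$ decays exponentially and $W$ is integrable. Therefore $Z\to Z_\infty\in(0,\infty)$, which is \eqref{decay}.

By Lemma \ref{lem.vanish}(iv), $W$ eventually has one sign. If $W>0$ and $Z_\infty\leq d$, then $Z<d$, and \eqref{WZ} gives $W\to\infty$. So $W>0$ implies $Z_\infty>d$. In the same way, $W<0$ implies $Z_\infty<d$.
\end{proof}

\subsection{Some preparatory results}

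\begin{lemma}\label{lem.sign}
If a trajectory stays in $\{0<Y<1\}$ from some point on, then $E_\sigma$ and $h_\sigma$ cannot have the same strict sign for all large $\eta$.
\end{lemma}
\begin{proof}
The solution is global, so $\gamma_\sigma\to\infty$. If the signs agreed, \eqref{E} would give $|E_\sigma|\to\infty$. Then $|\dot Y|\to\infty$, although $Y$ is bounded.
\end{proof}

\begin{lemma}[Shooting]\label{lem.shoot}
Let $\mathcal I$ be an integer-valued function on an interval, and let $\mathcal G$ be a subset of it. Assume that $\mathcal I$ is constant near each point outside $\mathcal G$, and that $\mathcal I(\tau)\leq\mathcal I\leq\mathcal I(\tau)+1$ near each $\tau\in\mathcal G$. If $\mathcal I$ takes a value $\leq\ell$ and a value $>\ell$, for an integer $\ell$, then $\mathcal I(\tau)=\ell$ for some $\tau\in\mathcal G$.
\end{lemma}
\begin{proof}
Any boundary point of the open set $\{\mathcal I>\ell\}$ has this property.
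\end{proof}

\section{Proof of Theorem \ref{th.1}}\label{sec.one}

The first lemma gives the non-existence part.

\begin{lemma}\label{lem.trap}
Let $\Lambda\leq1$. If $0<Y<1$ and $s<\Lambda$ at some point, then $Y$ has a later zero.
\end{lemma}
\begin{proof}
In $\{0<Y<1\}$ we have $h_\Lambda=X(\Lambda-1)-WP(\Lambda)<0$, since $\Lambda>b$. By \eqref{E}, the inequality $E_\Lambda<0$ persists up to and including the exit from this strip. At an exit through $Y=1$ we would have $E_\Lambda=\dot Y\geq0$. By Lemma \ref{lem.sign}, the trajectory cannot stay in the strip. So it exits through $Y=0$.
\end{proof}

From now on we write $g=1+\delta=2-b$ and $\kappa=k+1$.

\begin{lemma}\label{lem.slope}
Consider $f_A$ with $A>k_*$, on the initial interval where $0<Y<1$.

(i) If $s$ reaches the value $1$, then $s>1$ and $W<Q(1)/(g\kappa)$ on the rest of this interval.

(ii) If $f_A$ is a decreasing profile of order one, then $b\leq s<1$ on $\real$.
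\end{lemma}
\begin{proof}
(i) By \eqref{F}, $h_1=Q(1)-g\kappa W$, which is increasing in $Y$. At the first point where $s=1$ we have $h_1=\dot s\geq0$. Afterwards, as long as $s>0$, we have $h_1>0$, and so $E_1>0$ by \eqref{E}. This proves (i).

(ii) Here $0<Y<1$ on $\real$, so (i) and Lemma \ref{lem.sign} give $s<1$. Suppose that $(\eta_1,\eta_2)$ is a maximal interval on which $s<b$. We have $h_b=b(b+k)Y-\delta X$, which is negative for large $\eta$. By Lemma \ref{lem.sign}, $\eta_2<\infty$, and then $h_b(\eta_2)=\dot s(\eta_2)\geq0$. On $(\eta_1,\eta_2)$,
$$
\frac{d}{d\eta}\ln\frac YX=sW-b-\delta Y<0,
$$
so $h_b>0$ there. Hence $E_b\exp(-\int\gamma_b)$ is increasing on this interval. It tends to zero at $\eta_1$, even if $\eta_1=-\infty$, because in that case $E_b\to0$ and $\gamma_b\to-n$. Thus $E_b>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.unique}
There is at most one decreasing profile of order one.
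\end{lemma}
\begin{proof}
On such a profile we can use $\tau=\ln(Y/W)\in\real$ as independent variable, since $\dot\tau=s\geq b$. We get
$$
\frac{ds}{d\tau}=X\Big(1-\frac1s\Big)+\frac{F(Y,s)}{s},\qquad \frac{d\ln X}{d\tau}=\frac{b+\delta Y}{s}.
$$
Take two such profiles, with initial values $A_1<A_2$, and put $D=s_2-s_1$. Then
\begin{equation}\label{diff}
\frac{dD}{d\tau}=c(\tau)D+(X_1-X_2)\Big(\frac1{s_1}-1\Big),\qquad \frac{d}{d\tau}\ln\frac{X_1}{X_2}=\frac{b+\delta Y}{s_1s_2}\,D.
\end{equation}
Here $c$ is the sum of $X_2/(s_1s_2)$ and a difference quotient of $F/s$, which is bounded by Lemma \ref{lem.slope}(ii). So $c\to+\infty$ as $\tau\to+\infty$. As $\tau\to-\infty$, \eqref{start} shows that $D\to0$, $c\to-(n+b)/b$ and $X_1>X_2$.

By variation of constants from $-\infty$, the first equation in \eqref{diff} gives $D>0$ as long as $X_1>X_2$. By the second one, $X_1/X_2$ increases as long as $D>0$. So both inequalities hold on $\real$. But then $dD/d\tau\geq cD$ forces $D\to\infty$, while $D<1$.
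\end{proof}

The next lemma excludes all higher orders when $\Lambda\leq2$.

\begin{lemma}\label{lem.lepin}
Let $1<\Lambda\leq2$ and $A>k_*$. If along $f_A$ the function $Y$ reaches the value $1$ before having any zero, then $f_A$ vanishes.
\end{lemma}
\begin{proof}
Assume that $f_A$ is global. We set
$$
\lambda=\Lambda-1\in(0,1],\quad \mu=\Lambda_+-1,\quad q=\lambda\mu=Q(1),\quad \epsilon=\frac q\kappa,\quad M=\frac{2g\kappa}{1+q}.
$$
Since $q=\kappa-\delta d$ and $d=k+\Lambda+\Lambda_+>\kappa$, we have $0<\epsilon<b$. It follows that $\epsilon/4<1/M<1$.

Before $Y$ reaches $1$, the function $s$ goes from $b$ to $+\infty$. Let $\eta_0$ be the first point where $s=1$. For $\eta>\eta_0$ we use the variables
$$
w=Y-1,\qquad \zeta=w+\frac{\dot Y}{Y}=w(1-s),\qquad r=\frac w\zeta=\frac1{1-s},\qquad \Theta=X-\mu(1+\lambda r).
$$
While $Y<1$, Lemma \ref{lem.slope}(i) gives $r<0$, $\zeta>0$ and $\delta W\leq\delta b\leq1/4$. When $Y$ crosses $1$, the function $r$ crosses $0$ smoothly. After that, $\zeta>0$ and $0<r<1$ as long as $\dot Y>0$. By Lemma \ref{lem.vanish}(i), $\dot Y$ cannot stay positive forever. So there is a first point $\eta_1$ where $r=1$.

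Put $S=(gr-2)(\kappa r-1)$. Since $r^2Q(s)=(1+\lambda r)(1+\mu r)$, equations \eqref{syst} and \eqref{ric} give
\begin{align}
\dot r&=1+\lambda r-r\Theta+wS,\label{r}\\
\dot\zeta/\zeta&=-1-\lambda+\Theta+\zeta(1-r-S),\label{zeta}\\
\dot\Theta&=(1-\lambda+\delta w)X+(\lambda+qr)\Theta-qwS\label{Th1}\\
&=(1+\delta w+qr)\Theta+H,\label{Th2}
\end{align}
where $H=(1-\lambda+\delta w)\mu(1+\lambda r)-qwS$. Consequently, where $\Theta>0$,
\begin{equation}\label{ratio}
\mathcal R:=\frac{d}{d\eta}\ln\frac\Theta\zeta=2+\lambda-\Theta+\zeta\Pi+qr+\frac H\Theta,\qquad \Pi=g\kappa r^2-2\kappa r+1.
\end{equation}
We claim that
\begin{equation}\label{barrier}
\Theta>\min\{M\zeta,L(r)\}\quad\text{on }(\eta_0,\eta_1],\qquad L(r)=1+\lambda+\epsilon(1-\kappa r_+)_+.
\end{equation}
This holds near $\eta_0$, where $r\to-\infty$ and $\Theta\to+\infty$. Consider a first point of equality. There $0<\Theta\leq L$ and $\zeta\geq\Theta/M$. To reach a contradiction, it suffices to check two statements:
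\begin{itemize}
\item[(A)] if $\Theta=L$, then $\Theta-L$ has positive derivative (at a corner of $L$, for both adjacent formulas);
\item[(B)] if $\Theta=M\zeta$, then $\mathcal R>0$.
\end{itemize}

\noindent\textbf{Step 1. The range $r\leq0$.} Write $R=-r$. Then $W=R\zeta\geq R\Theta/M$ and $S=(gR+2)(\kappa R+1)$. Note also that $1-\lambda-\delta W\geq-\lambda\delta W$.

Let first $\lambda R>1$. Then $X<\Theta$ and $S-1-R>2g\kappa>M$. By \eqref{Th1},
$$
\dot\Theta\geq\big[\lambda(1-\delta W)+qR(S/M-1)\big]\Theta>0,
$$
and \eqref{zeta} gives $\dot\zeta<0$ if $\Theta=M\zeta$. So (A) and (B) hold.

Let now $\lambda R\leq1$. Then $H\geq qW(S-\delta)\geq2q\kappa R^2\Theta/M\geq(qR)^2\Theta/g$, whence $qr+H/\Theta\geq-g/4$. By \eqref{Th2}, $\dot\Theta/\Theta\geq3/4-g/4>0$, which is (A). Since $\Pi\geq1$ and $\Theta\leq1+\lambda+\epsilon$, we also get (B):
$$
\mathcal R\geq2+\lambda-\Big(1-\frac\epsilon4\Big)\Theta-\frac g4\geq1-\frac{3\epsilon}4-\frac{2-b}4>0.
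$$

\noindent\textbf{Step 2. The range $0\leq r\leq1$.} Put $y=\kappa r$. If $y\leq1$, then $\Theta-L$ differs from $X$ by a constant. If $y\geq1$, then $L$ is constant and $S\leq0$, so $\dot\Theta>0$. This gives (A).

For (B), we use $H\geq-qwS$ to get
$$
\mathcal R\geq\mathcal R_0(\Theta):=2+\lambda-\Theta+qr+\frac{\Theta\Pi-qrS}{M}.
$$
The function $\mathcal R_0$ is affine, and $\mathcal R_0(0)>0$ because $qrS\leq2\epsilon y(1-y)_+\leq1/2$. It remains to prove that $\mathcal R_0(L)>0$. Put $\chi=(1+q)/\kappa<1+1/\kappa$, so that $1/M=\chi/(2g)$.

If $y\leq1$, then $\Pi\geq-(1-1/\kappa)y^2$, $L\leq2+\epsilon$ and $(1-1/\kappa)/M\leq1/2$. Therefore
$$
\mathcal R_0(L)\geq1-\epsilon+2\epsilon y-\Big(1+\frac\epsilon2\Big)y^2-2\epsilon y(1-y)=(1-\epsilon)(1-y^2)+\frac{\epsilon y^2}2>0.
$$

If $y\geq1$, put $z=qr$ and $v=2-gr\in(0,2-r]$. Then $\chi y=z+r$, $\chi\leq1+r$, and
$$
\mathcal R_0(L)=1+z+\frac{\chi}{2g}\big[(1+\lambda)(1-yv)+zv(y-1)\big].
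$$
We may assume that the bracket is negative, so that $1-yv<0$. Replacing $1+\lambda$ by $2$ and the factor $\chi/(2g)$ by $\chi/2$, and using $1-vr\geq(1-r)^2$, we obtain
$$
\mathcal R_0(L)\geq(1-r)^2+z+\chi-\frac{zv}2(2+\chi-z-r).
$$
This is positive if $2+\chi-z-r\leq0$. Otherwise, $v\leq2$ gives
$$
\mathcal R_0(L)\geq(1-r)^2-z(1-r)+z^2+\chi(1-z).
$$
The right-hand side is positive for $z\leq1$. For $z>1$ it is at least $(1-r)^2+(z-1)^2+r$, because $\chi\leq1+r$. The claim \eqref{barrier} is proved.

\medskip

\noindent\textbf{Step 3. The range $r\geq1$.} At a point where $r=1$ we have $\dot Y=0$, and \eqref{r} gives
$$
\dot r=1+\lambda-\Theta-bkw=-\Gamma.
$$
This is positive by Lemma \ref{lem.vanish}(i), since the solution is global. So $r$ cannot return to $1$ after $\eta_1$. Moreover, $\Theta<L$ at $\eta_1$, and \eqref{barrier} gives $\Theta>Mw$ there. Set
$$
\vartheta=M+g\kappa(r-1),\qquad J=\Theta-w\vartheta,\qquad D=r\vartheta-S=(M+b\kappa+g)r-2.
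$$
Then $J(\eta_1)>0$. For $r\geq1$ we have $0\leq s<1$, so $w>0$ and $\dot w\leq0$. We also have $D\geq M$ and
\begin{equation}\label{r2}
\dot r=1+\lambda r-rJ-wD.
\end{equation}
As long as $J>0$, it follows that
\begin{align*}
\dot J&=X(1+\delta w)-(q+g\kappa w)\dot r-\vartheta\dot w\\
&\geq J+(\mu-q)(1+\lambda r)+w\big[\vartheta+qD-g\kappa(1+\lambda r)\big]\geq J,
\end{align*}
because the bracket is at least $M(1+q)-2g\kappa=0$. Also, $J>0$ implies $r<X/q$, so $r$ stays finite. Hence $J\to\infty$, and \eqref{r2} gives $\dot r\to-\infty$. This contradicts $r>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.1}]
We begin with the existence statement.

\medskip

\noindent\textbf{Proof of Part (b).} For $A>k_*$, let $\mathcal I(A)$ be the number of zeros of $W$ on the initial interval where $Y>0$. It is finite by Lemma \ref{lem.vanish}. Let $\mathcal G$ be the set of those $A$ for which $f_A$ is a decreasing profile.

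If $A\notin\mathcal G$, then either $Y$ has a simple first zero, or the trajectory enters the open set of Lemma \ref{lem.vanish}(i) while $Y>0$. In both cases $\mathcal I$ is constant near $A$. If $A\in\mathcal G$, choose a point beyond all zeros of $W$ at which $X>bn$. On nearby trajectories, $W$ has $\mathcal I(A)$ zeros before this point, and Lemma \ref{lem.vanish}(iv) allows at most one more.

For $A$ close to $k_*$, \eqref{kummer} and $a>1$ show that $Y$ stays small up to a first zero, so $\mathcal I(A)=0$. For large $A$, Lemma \ref{lem.large}(ii) gives $\mathcal I(A)\geq i$. By Lemma \ref{lem.shoot}, $\mathcal I(A)=i-1$ for some $A\in\mathcal G$. Since $\dot Z=bZW$, this profile has order $i$. The final sign of $W$ is $(-1)^{i-1}$, and Lemma \ref{lem.tail} gives the claim on $C$.

\medskip

\noindent\textbf{Proof of Part (a).} Existence for $\Lambda>1$ follows from Part (b). Non-existence for $\Lambda\leq1$ follows from \eqref{start}, the inequality $b<\Lambda$ and Lemma \ref{lem.trap}. Since $Q(b+\sigma)=\sigma^2-(n-2k-2b)\sigma+b(b+k)$, the condition $\Lambda\leq1$ is equivalent to
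$$
n\geq2(b+k)+\min_{0<\sigma\leq\delta}\Big(\sigma+\frac{b(b+k)}{\sigma}\Big).
$$
The minimum is attained at $\sigma=\delta$ if $p(p-m)\geq(m-1)^2$, and at $\sigma=\sqrt{b(b+k)}$ otherwise. As $N=2+2n/b$, the condition reads $N\geq N_*$.

\medskip

\noindent\textbf{Proof of Part (c).} The first statement is Lemma \ref{lem.unique}. If $1<\Lambda\leq2$, every decreasing profile has order one by Lemma \ref{lem.lepin}, so there is exactly one. By Parts (a) and (b), there is none if $\Lambda\leq1$ and there are at least two if $\Lambda>2$.

\medskip

\noindent\textbf{Proof of Part (d).} We have to check that $\Lambda\leq2$. Here $N\geq11$, and
$$
-2(p-1)^2Q(2)=(N-10)(p-1)^2-6m(p-1)-(m-1)\big[(N-2)(m-1)+2m\big].
$$
So $Q(2)\leq0$ exactly when $p\geq p_L$, and then $\Lambda\leq2$. At $p=p_{JL}$, with $\nu=\sqrt{N-1}$, the double root of $Q$ satisfies
$$
\frac1\Lambda=\frac2{\nu+1}+\frac{(m-1)(\nu-3)}{2m}.
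$$
This is at least $1/2$ when $m\geq1+1/\nu$. In that case, $\Lambda<2$ for $p_{JL}\leq p<p_L$ by continuity, since $Q(2)\neq0$ on this interval.
\end{proof}

\section{Proof of Theorem \ref{th.2}}\label{sec.two}

For $A\neq k_*$, let $\mathcal M(\xi_0,A)$ be the number of local maxima of $f(\cdot;\xi_0,A)$ in $\{\xi>\xi_0\}$. Every solution is eventually decreasing, so each minimum and each upward crossing of $k_*$ is followed by a maximum. By Lemma \ref{lem.vanish}(i), $\mathcal M$ is constant near a vanishing solution. By Lemma \ref{lem.vanish}(iii), it is finite, and near a global solution it keeps its value or increases by one. Thus Lemma \ref{lem.shoot} applies to $\mathcal M$ along any path of data avoiding $A=k_*$, with $\mathcal G$ corresponding to the global solutions.

\begin{lemma}\label{lem.even}
Let $\ell\geq1$. Assume that $\mathcal M(0,A)>\ell$ for some $A<k_*$, or that $\mathcal M(\xi_i,A_i)>\ell$ along a sequence with $A_i\to0$. Then there is a profile with $f(0)<k_*$ which takes the value $k_*$ exactly $2\ell$ times.
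\end{lemma}
\begin{proof}
In the first case, choose any sequence $A_i\to0$. Lemma \ref{lem.vanish}(iii) gives $\mathcal M(\xi_*,A_i)\leq1$. Join the given datum to $(\xi_*,A_i)$ by a path in $\{\xi_0=0,\,A<k_*\}\cup\{A=A_i\}$. By Lemma \ref{lem.shoot}, this path contains a global solution $f_i$ with exactly $\ell$ maxima. Such a solution crosses $k_*$ exactly $2\ell$ times, so we are done if some $f_i$ starts at $\xi_0=0$.

Otherwise, $f_i=f(\cdot;\bar\xi_i,A_i)$ with $\bar\xi_i<\xi_*$. Extend it by $A_i$ to $[0,\bar\xi_i]$. By \eqref{flux}, $(f_i^m)'\leq\beta\xi f_i$, and both $f_i$ and $(f_i^m)'$ are locally bounded, uniformly in $i$. A subsequence converges locally uniformly to a function $f\geq0$ with $f(0)=0$ and
$$
(f^m)'=\beta\xi f-\xi^{1-N}\int_0^\xi r^{N-1}(c_0f+f^p)\,dr.
$$
It takes the value $k_*$ in $[0,\xi_*]$, as every $f_i$ does. At a zero lying to the right of a point of positivity we would have $(f^m)'<0$, which is impossible. So $f$ is a profile with a dead core.

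The convergence is locally $C^2$ on $\{f>0\}$, and the critical points of $f$ there are non-degenerate. All maxima of $f_i$ lie in $[0,\xi_*]\cap\{f_i>k_*\}$. Hence $f$ has exactly $\ell$ positive local maxima.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.2}]
We treat the three parts in order.

\medskip

\noindent\textbf{Proof of Part (a).} By \eqref{kummer}, $f_A$ crosses $k_*$ at least $j+1$ times when $A\neq k_*$ is close to $k_*$. If $j=2\ell$, this gives $\mathcal M(0,A)>\ell$ for $A$ slightly below $k_*$, and Lemma \ref{lem.even} applies.

If $j=2\ell+1$, it gives $\mathcal M(0,A)>\ell$ for $A$ slightly above $k_*$. For large $A$, Lemmas \ref{lem.large}(i) and \ref{lem.vanish}(iii) give $\mathcal M(0,A)\leq1\leq\ell$. Lemma \ref{lem.shoot} then provides a global $f_A$ with $A>k_*$ and $\ell$ maxima in $(0,\infty)$. It crosses $k_*$ exactly $2\ell+1$ times.

\medskip

\noindent\textbf{Proof of Part (b).} Fix $m$ and $p$, and let $N\geq N_*$. Put $\rho=\xi/\sqrt N$ and $\varphi(\rho,f)=f^m/\rho-\beta\rho f$. Define $\rho_1$ by $\beta\rho_1^2=(m+1)k_*^{m-1}/2$, so that $\varphi(\rho_1,k_*)<0<\varphi_f(\rho_1,k_*)$. Fix $B>k_*$ so close to $k_*$ that
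$$
\varphi(\rho_1,B)<0,\qquad \frac{m+1}{2m}\Big(\frac B{k_*}\Big)^{p-m}<1.
$$
For $\bar\rho\in(0,\rho_1]$, consider the solution with a maximum of height $B$ at $\rho=\bar\rho$. Let $\mathcal O$ be the set of those $\bar\rho$ for which this solution, continued to the left, has a preceding positive minimum at some $\xi_0>0$. This set is relatively open. Integrating \eqref{ODE} twice from the minimum to the maximum, we get
$$
B^m-k_*^m\leq\frac{(\alpha+\beta)N\bar\rho^2B}{N-2}\qquad\text{for }\bar\rho\in\mathcal O.
$$
So $\mathcal O\subset[\rho_0,\rho_1]$, with $\rho_0>0$ independent of $N$.

\smallskip

\emph{Claim 1: $\rho_1\in\mathcal O$ for large $N$.} Otherwise, for a sequence $N\to\infty$, the solution with $\bar\rho=\rho_1$ is increasing to the left of $\rho_1$. Let $\varphi_N=(1-1/N)f^m/\rho-\beta\rho f$. By \eqref{ODE}, the function $H=N^{-1}(f^m)_\rho+\varphi_N(\rho,f)$ satisfies
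$$
\frac{dH}{d\rho}=(\partial_\rho\varphi_N)(\rho,f)+\alpha f-f^p.
$$
So $H$ is uniformly Lipschitz, and $H\leq-c<0$ on a fixed interval $[\rho_2,\rho_1]$. Since $\varphi_N\leq H$, the function $f$ stays away from zero there.

By Helly's theorem, a subsequence converges to a non-decreasing function $f_\infty$. As $N^{-1}(f^m)_\rho\to0$ in $L^1$, we have $\varphi(\rho,f_\infty)=\lim H$ almost everywhere. Hence $f_\infty(\rho_1-)$ solves $\varphi(\rho_1,\cdot)=\varphi(\rho_1,B)$. By convexity this equation has two roots: $B>k_*$, where $\varphi_f>0$, and one in $(0,k_*)$, where $\varphi_f<0$. By the implicit function theorem, $f_\infty$ is Lipschitz on a left neighborhood of $\rho_1$, and $\varphi_f\,f_\infty'=\alpha f_\infty-f_\infty^p$ there. For either root this gives $f_\infty'<0$, a contradiction.

\smallskip

\emph{Claim 2: for large $N$ and all $\bar\rho\in[\rho_0,\rho_1]$, the solution has a later maximum.} Place the given maximum at $\eta=0$. There $Z\leq\theta n$, $X\geq cn$ and $\dot Y=Z-X\geq cn$. Here $\theta<1$, and all constants are independent of $N$ and $\bar\rho$. Suppose that $Y>0$ for $\eta>0$, and fix $\eta_1>0$ with $\theta_1=\theta e^{\eta_1}<1$.

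On $[0,\eta_1]$, as long as $Y\leq1$, we have $X,Z\leq\theta_1n$ and $\dot Y\leq(\theta_1-Y)n+k$. So $Y\leq(1+\theta_1)/2$ on the whole interval. By Lemma \ref{lem.trap}, $s\geq\Lambda>b$ there. Thus $E_b>0$ and $Y$ is increasing. Since $|\ddot Y|\leq Cn^2$, we get $Y\geq c_1>0$ on $[\eta_1/2,\eta_1]$. Now \eqref{E} gives $\dot E_b\leq-c_2n(E_b+Y)$, whence
$$
E_b(\eta_1)\leq ne^{-c_2n\eta_1}-c_1\big(1-e^{-c_2n\eta_1/2}\big)<0
$$
for large $N$. This contradiction shows that $f$ has a later minimum, and so a later maximum.

\smallskip

Now let $\bar\rho\to\inf\mathcal O$ within $\mathcal O$. By Claim 2, the data $(\xi_i,A_i)$ of the preceding minima satisfy $\mathcal M(\xi_i,A_i)\geq2$. Along a subsequence they converge to some $(\xi_0,A)$. If $A=0$, we apply Lemma \ref{lem.even} with $\ell=1$. If $A>0$, then $f(\cdot;\xi_0,A)$ has a maximum of height $B$ at $\rho=\inf\mathcal O$, so $A<k_*$. Since $\inf\mathcal O\notin\mathcal O$, we must have $\xi_0=0$. Claim 2 gives $\mathcal M(0,A)\geq2$, and Lemma \ref{lem.even} applies again.

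\medskip

\noindent\textbf{Proof of Part (c).} A profile which is not decreasing has a positive local maximum at some $\eta_0\in\real$. We first show that $X(\eta_0)\geq bn$. The function $\Psi=X+\alpha Y-bc_0$ satisfies
$$
\dot\Psi=(b-\alpha+kY)\Psi+c_0(b-\alpha)(b+\delta Y)+\alpha Z,
$$
and $b\leq\alpha$ because $p\leq m+1$. Put $X_0=bn+kb^2/\delta=bc_0+\alpha b/\delta$.

On a maximal interval where $b+\delta Y<0$, the function $f^me^{(\alpha-b)\eta}\Psi$ is increasing. If the left endpoint is the edge of the dead core, this function tends to zero there. Otherwise, $Y=-b/\delta$ and $\dot Y\leq0$ at that endpoint, which gives $X>X_0$, that is, $\Psi>0$. In both cases $\Psi>0$ on the interval. Hence $X>X_0>bn$ wherever $\dot X<0$.

Suppose that $X(\eta_0)<bn$. Then $X<bn$ and $Y\geq-b/\delta$ at all earlier points. By \eqref{second}, $\ddot Y<0$ at any earlier critical point with $Y<0$. So $Y$ is negative and increasing up to $\eta_0$. The trajectory is therefore defined as $\eta\to-\infty$, and it tends to an equilibrium with $Y<0$ and $X<bn$. But the only equilibrium with $Y<0$ is $(X_0,-b/\delta,0)$. Thus $X(\eta_0)\geq bn$.

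For $\eta\geq\eta_0$, put $R=1/(s-1)$, $B=b^2n/2$ and $J=X-bn-BR$. Then $R(\eta_0)=0$ and $J(\eta_0)\geq0$. As long as $0<Y<1$ and $s>1$, we have $\dot X\geq bX$ and, by \eqref{ric} and \eqref{F},
$$
\dot R\leq-XR+(1+\delta R)\big(1+(n+1)R\big).
$$
Therefore
$$
\dot J\geq(b+BR)J+B\big[1-\delta(n+2)R+\big(B-\delta(n+1)\big)R^2\big].
$$
The bracket equals $1$ at $\eta_0$, and it is non-negative by \eqref{window}. So, as long as $Y<1$, the function $J$ is positive and grows at least exponentially, and $R<X/B$ stays finite. If $Y$ reaches $1$, the solution vanishes by Lemma \ref{lem.vanish}(i). If not, then $J\to\infty$ and $\dot R\leq1+(C-J)R$. Hence $R\to0$, and the solution vanishes by Lemma \ref{lem.vanish}(ii). Both cases are impossible for a profile.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM83}
M. M. Ad'yutov, Yu. A. Klokov and A. P. Mikhailov, \emph{Self-similar heat structures with reduced half width} (Russian), Differ. Uravn., \textbf{19} (1983), no. 7, 1107-1114.

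\bibitem{DDV13}
S. Dimova, M. Dimova and D. Vasileva, \emph{Structures and waves in a nonlinear heat-conducting medium}, arXiv:1301.4331.

\bibitem{GV97}
V. A. Galaktionov and J. L. V\'azquez, \emph{Continuation of blowup solutions of nonlinear heat equations in several space dimensions}, Comm. Pure Appl. Math., \textbf{50} (1997), 1-67.

\bibitem{GV02}
V. A. Galaktionov and J. L. V\'azquez, \emph{The problem of blow-up in nonlinear parabolic equations}, Discrete Contin. Dyn. Syst., \textbf{8} (2002), 399-433.

\bibitem{IS24}
R. G. Iagar and A. S\'anchez, \emph{Existence of blow-up self-similar solutions for the supercritical quasilinear reaction-diffusion equation}, arXiv:2402.12455.

\bibitem{IS24b}
R. G. Iagar and A. S\'anchez, \emph{Existence and multiplicity of blow-up profiles for a quasilinear diffusion equation with source}, arXiv:2404.10504.

\bibitem{ISS26}
R. G. Iagar, A. S\'anchez and E. Sarri\'on-Pedralva, \emph{Peaking self-similar solutions and continuation after blow-up for a quasilinear Hardy-H\'enon equation}, arXiv:2610.32304.

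\bibitem{Le88}
L. A. Lepin, \emph{Countable spectrum of the eigenfunctions of the nonlinear heat equation with distributed parameters}, Differ. Equ., \textbf{24} (1988), 799-805.

\bibitem{Le90}
L. A. Lepin, \emph{Self-similar solutions of a semilinear heat equation} (Russian), Mat. Model., \textbf{2} (1990), no. 3, 63-74.

\bibitem{Mi09}
N. Mizoguchi, \emph{Nonexistence of backward self-similar blowup solutions to a supercritical semilinear heat equation}, J. Funct. Anal., \textbf{257} (2009), 2911-2937.

\bibitem{NS19}
Y. Naito and T. Senba, \emph{Existence of peaking solutions for semilinear heat equations with blow-up profile above the singular steady state}, Nonlinear Anal., \textbf{181} (2019), 265-293.

\bibitem{DLMF}
F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PQ20}
P. Pol\'a\v{c}ik and P. Quittner, \emph{On the multiplicity of self-similar solutions of the semilinear heat equation}, arXiv:1906.11159.

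\bibitem{S4}
A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, \emph{Blow-up in quasilinear parabolic equations}, de Gruyter, Berlin, 1995.

\end{thebibliography}

\end{document}
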